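\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}

\newcommand{\tX}{\widetilde{X}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pic}{{\rm Pic}}
\newcommand{\im}{{\rm im}}
\newcommand{\Hom}{{\rm Hom}}

\title{The Abel map of elliptic germs via duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

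\begin{document}

\begin{abstract}
Let $(\tX,E)\to (X,o)$ be the resolution of an elliptic surface singularity whose link is a
rational homology sphere. Nagy and N\'emethi described the stratifications of $\pic^{l'}(\tX)$ by
$h^1$ and by the cycle of fixed components, and proved that the Weak End Curve Condition implies
the End Curve Condition. We give short proofs of these theorems, based on Serre duality on
exceptional cycles and the inequality $\chi\geq 0$. The proofs also give a closed formula for
$h^1$ of every nef line bundle and the exact image of every Abel map.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
On a smooth projective curve of genus one, Brill--Noether theory comes down to two consequences of
duality. A line bundle of non--negative degree has $h^1\neq 0$ only if it is the canonical bundle
$\omega$. A line bundle of positive degree has a base point $p$ only if it is $\omega(p)$.
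We show that both facts have analogues on the resolution of an elliptic surface singularity, and
that the main theorems of Nagy and N\'emethi in \cite{NNIII} follow from them.

\begin{para}
Let $(X,o)$ be an elliptic singularity with rational homology sphere link. As in \cite{NNIII},
assume that its minimal resolution $\tX$ is good. For a nef Chern class $l'$ put
$W_{l',k}:=\{\cL\in\pic^{l'}(\tX): h^1(\cL)=k\}$, and let $c^{l'}$ be the Abel map.
The main results of \cite{NNIII} are the following.

\vspace{1mm}

(a) The closure of $\im(c^{l'})$ is an affine subspace on which $h^1$ is constant. Its dimension
and this constant are given by the elliptic sequence and $p_g$ \cite[Th. 5.1.1]{NNIII}.

(b) The closures of the $W_{l',k}$ form an explicit flag of affine subspaces, apart from finitely
many `wandering points' \cite[\S 6]{NNIII}.

(c) The strata defined by the cycle of fixed components refine the $W_{l',k}$. Their closures are
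translates of closures of Abel images, selected by an explicit recursion \cite[Th. 7.1.2]{NNIII}.

(d) The Weak End Curve Condition (WECC) is equivalent to the End Curve Condition (ECC). A graph
carries such an analytic structure exactly when it satisfies an `extension criterion'
\cite[Th. 8.3.1 and 8.4.2]{NNIII}.

\vspace{1mm}

We prove all four, in Theorems \ref{th:abel}, \ref{th:W}, \ref{th:F}, \ref{th:zero},
\ref{th:ecc} and \ref{th:ext}.
\end{para}

\begin{para}
The only earlier proofs known to us are those of \cite{NNIII}. There (a)--(c) rest on the residue
description of the tangent map of $c^{l'}$ from \cite{NNI}, on differential forms with prescribed
poles supplied by the theorems of N\'emethi \cite{weakly} and Okuma \cite{OkumaEll}, and on
concatenated computation sequences. The implication WECC $\Rightarrow$ ECC also needs the
multivariable Poincar\'e series, the existence of splice quotients, and an induction in which the
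graph is modified by blowing up and plumbing.

We replace these by two statements. The cycles $D>0$ with numerically trivial dualizing sheaf form
a chain $D_0>\cdots>D_m$, and for every nef $\cL$
\[
h^1(\tX,\cL)=\#\{\,j\ :\ \cL|_{D_j}\simeq\omega_{D_j}\}.
\]
Next, suppose that $\cL$ is trivial on every positive cycle on which it has degree zero. Then each
base point $p\in E$ of $\cL$ is a smooth point of a cycle $D$ with
\[
(\cL,D)=1\qquad\text{and}\qquad \cL|_D\simeq\omega_D(p).
\]
Both come from one length computation (Lemma \ref{lem:pole}). The implication
WECC $\Rightarrow$ ECC is the second statement, applied at the point where an end component meets
its neighbour. For this implication the reader needs only Section \ref{s:prel}, Proposition
\ref{prop:bp} and Theorem \ref{th:ecc}.

The argument gives a little more than (a)--(d). It determines $\im(c^{l'})$ itself. It shows that
the wandering points are distinct and equally spaced on a line, which answers the first two
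questions of \cite[6.4.3]{NNIII}. Finally, it proves WECC $\Rightarrow$ ECC for each end vertex
separately, and on any good resolution.
\end{para}

\begin{para}
The basic tool is not new. Lemma \ref{lem:pole} is a case of the `automatic adjunction' of
Catanese, Franciosi, Hulek and Reid, and its use for base points follows their curve embedding
theorem \cite[Lemma 2.4, Th. 1.1]{CFHR}; see also \cite[Ch. 4]{MR}.
The description of the elliptic sequence by the cycles $D_j$, and the observation that $h^1(\cO_D)$
jumps at these cycles, appear in \cite[2.13, 2.20]{weakly} for numerically Gorenstein germs.
The sequence for the other germs was introduced in \cite{NNIII}.
The closest relatives of the $h^1$--formula are \cite[Th. 3.3]{weakly}, \cite[Cor. 2.15]{OkumaEll},
\cite[\S 3]{Okuma18}, and Konno's theorem that the cohomological cycle of an elliptic singularity
has trivial dualizing sheaf (\cite[Th. 4.2]{Konno}, as quoted in \cite[\S 3.1]{OWY}).
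The exact sequence in Theorem \ref{th:F}, the support argument in Theorem \ref{th:zero} and the
plumbing in Theorem \ref{th:ext} follow \cite{NNIII}.
Whatever we use from these works is proved below.
\end{para}

\begin{para}
Section \ref{s:prel} fixes notation and proves the duality lemma. Section \ref{s:ell} constructs
the elliptic sequence, and Section \ref{s:lb} proves the two displayed statements.
Sections \ref{s:abel}, \ref{s:W}, \ref{s:F} and \ref{s:wecc} treat (a), (b), (c) and (d) in turn.
\end{para}

\section{Preliminaries}\label{s:prel}

\subsection{The resolution}
Let $(X,o)$ be a complex normal surface singularity with rational homology sphere link, and let
$(\tX,E)\to(X,o)$ be a good resolution of a contractible Stein representative. The components $E_v$
of $E$ are smooth rational curves, and their dual graph $\Gamma$ is a tree.

They generate the negative definite lattice $L$ of {\it cycles}, ordered coefficientwise. The
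support of $l$ is $|l|$. The dual lattice $L'\subset L\otimes\Q$ has the basis $E_v^*$, where
$(E_v^*,E_w)=-\delta_{vw}$; all coefficients of $E^*_v$ are positive. A class or line bundle is
{\it nef} if its degree on each $E_v$ is $\geq0$, and $-\cS'\subset L'$ is the set of nef classes.
For a curve $B\subset E$ we write $l'\perp B$ if $(l',E_v)=0$ for all $E_v\subset B$. The canonical
divisor $K$ has class $-Z_K\in L'$. With $\chi(l):=-(l,l+K)/2$ one has
\[
\chi(E_v)=1,\qquad \chi(l_1+l_2)=\chi(l_1)+\chi(l_2)-(l_1,l_2),\qquad
\chi(\cL|_D)=\chi(D)+(\cL,D)\quad (D>0).
\]
The dualizing sheaf of a cycle $D>0$ is $\omega_D=\cO_{\tX}(K+D)/\cO_{\tX}(K)$. Thus
$\omega_D\subset\omega_Z$ for $D\leq Z$. A line bundle on $D$ has no nonzero section with finite
support. We use the following standard facts.

\vspace{1mm}

(P1) If $Y$ is $\tX$ or a positive cycle, then $H^1(Y,\Z)=0$, and the exponential sequence gives
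$\pic^0(Y)=H^1(\cO_Y)$. Hence $\pic(Y)$ is torsion free, the bundles with a given Chern class form
an affine space, and restriction to a cycle $D\subset Y$ is a surjective affine map between such
spaces. It is bijective if $h^1(\cO_D)=h^1(\cO_Y)$. (For $D=0$ the target is a point.)

(P2) For any $\cL\in\pic(\tX)$ there are arbitrarily large cycles $Z$ with $H^1(\cL(-Z))=0$. For
these, $H^0(\cL)\to H^0(\cL|_Z)$ is onto and $H^1(\cL)=H^1(\cL|_Z)$.

(P3) For any coherent sheaf $\cF$ on a cycle $D>0$ one has $H^1(\cF)^*=\Hom(\cF,\omega_D)$.

\subsection{The Abel map and the end curve conditions}
For $l'\in-\cS'$ and $Z\gg0$, the Abel map $c^{l'}$ sends an effective Cartier divisor of class $l'$
on $Z$ to its line bundle in $\pic^{l'}(Z)=\pic^{l'}(\tX)$ \cite{NNI}. So $\cL\in\im(c^{l'})$ if and
only if some section of $\cL$ vanishes identically on no $E_v$, that is, $\cL$ has no fixed
components. Such a section has no zeros on the components of degree zero. Therefore
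\begin{equation}\label{eq:T}
\text{$\cL$ is nef, and $\cL|_D$ is trivial for every cycle $D>0$ with $(\cL,D)=0$.}
\end{equation}
Since $\pic(D)$ is torsion free, (\ref{eq:T}) holds as soon as some positive power of $\cL$ has no
fixed components.

For $l'\in L'$ the {\it natural line bundle} $\cO_{\tX}(l')$ is the unique bundle whose $n$--th power
is $\cO_{\tX}(nl')$ whenever $nl'\in L$. The resolution satisfies {\it ECC} if $\cO_{\tX}(-E_v^*)$
has no fixed components for each end vertex $v$ of $\Gamma$. It satisfies {\it WECC} if, for each
end vertex, some positive power of this bundle has no fixed components.

\subsection{Duality}
Let $\cM$ be a line bundle on a cycle $D>0$, and let $p\in|D|$. The point $p$ is a base point of
$\cM$ exactly when $H^1(\fm_p\cM)\to H^1(\cM)$ is not injective. By (P3),
\begin{equation}\label{eq:bp}
\text{$p$ is a base point of $\cM$}\ \Leftrightarrow\
\text{some map $\fm_p\cM\to\omega_D$ does not extend to $\cM$.}
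\end{equation}
Taking the identity of $\omega_D$ as this map, we get:
\begin{equation}\label{eq:res}
\text{a smooth point $p$ of the scheme $D$ is a base point of $\omega_D(p)$.}
\end{equation}

\begin{lemma}\label{lem:pole} {\rm (Cf. \cite{CFHR}.)}
Let $\cL\in\pic(\tX)$, and let $\cI$ be either $\cO_{\tX}$ or the ideal $\fm_p$ of a point. For
$D>0$ put $\cF_D:=\cI\cdot(\cL|_D)$, and let $\epsilon_D\in\{0,1\}$ be its colength in $\cL|_D$.
Then every nonzero map $\eta:\cF_Z\to\omega_Z$ is induced by an injection $\eta_D:\cF_D\to\omega_D$,
for some $0<D\leq Z$, and
\[
{\rm length}\,({\rm coker}\,\eta_D)=\epsilon_D-2\chi(D)-(\cL,D).
\]
\end{lemma}

\begin{proof}
Take $D\leq Z$ minimal with $\im(\eta)\subset\omega_D$. The image under $\eta$ of the kernel of
$\cF_Z\to\cF_D$ is supported at most at $p$, so it is zero. This defines $\eta_D$.

By minimality, for each $E_v\subset|D|$ the composite
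$\cF_D\to\omega_D/\omega_{D-E_v}=\omega_D|_{E_v}$ is nonzero. Hence, outside a finite set, $\eta_D$
is a surjection of line bundles, and so an isomorphism. Its kernel is a subsheaf of $\cL|_D$ with
finite support, so it is zero. The cokernel has length
$\chi(\omega_D)-\chi(\cF_D)=-\chi(D)-(\chi(D)+(\cL,D)-\epsilon_D)$.
\end{proof}

\section{Elliptic singularities. The chain of canonical cycles}\label{s:ell}

\subsection{The elliptic sequence}
From now on $(X,o)$ is {\it elliptic}: $\min_{D>0}\chi(D)=0$. This property does not depend on the
resolution \cite{Wa70}. Among the cycles $D>0$ with $\chi(D)=0$ there is a smallest one, the
minimally elliptic cycle $C$ \cite[Prop. 3.2]{Laufer77}. Unless stated otherwise, $\tX$ is also
assumed to be the minimal resolution, so $K$ is nef.

Call a cycle $D>0$ {\it canonical} if $K+D\perp|D|$. Then $\chi(D)=0$, and $\chi(D-G)=\chi(G)$ for
all cycles $G$ supported on $|D|$. Since $K$ is nef and $(K+D,D)=-2\chi(D)\leq0$, a cycle $D>0$ is
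canonical if and only if $K+D$ is nef. In particular $C$ is canonical, because
$(K+C,E_v)=\chi(C-E_v)-1\geq0$ for $E_v\subset|C|$.

Recall that the {\it fundamental cycle} of a connected curve $B\subset E$ is the smallest cycle $Y>0$
supported on $B$ with $(Y,E_v)\leq 0$ for all $E_v\subset B$.

\begin{lemma}\label{lem:chain}
The canonical cycles form a chain $D_0>\cdots>D_m=C$, with connected supports
$B_0\supsetneq\cdots\supsetneq B_m$. Put $D_{m+1}:=0$, $B_{m+1}:=\emptyset$ and $Z_j:=D_j-D_{j+1}$.
Then $Z_j$ is the fundamental cycle of $B_j$, $\chi(Z_j)=0$, and $Z_j\perp B_{j+1}$.
\end{lemma}

\begin{proof}
Write two canonical cycles as $G+A$ and $G+A'$, where $G$ is their minimum. Then
$\chi(A)=\chi(G)=\chi(A')$ and
\[
0\leq\chi(G+A+A')=-\chi(G)-(A,A')\leq-\chi(G).
\]
So $\chi(A)=\chi(A')=0$. The cycles $A$ and $A'$ cannot both contain $C$, hence one of them is zero.
This gives the chain. The supports are connected because the connected components of a canonical
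cycle are canonical. They are distinct because the intersection form is definite.

We have $\chi(Z_j)=\chi(D_{j+1})=0$ and $Z_j=(K+D_j)-(K+D_{j+1})$. The latter shows that
$Z_j\perp B_{j+1}$ and that $(Z_j,E_v)\leq0$ for $E_v\subset B_j$. So the fundamental cycle $Y$ of
$B_j$ satisfies $Y\leq Z_j$. Then $D_{j+1}\leq D_j-Y<D_j$ and $K+D_j-Y$ is nef, whence
$D_j-Y=D_{j+1}$.
\end{proof}

The cycles $C_{j-1}:=Z_K-D_j$ $(0\leq j\leq m+1)$ are thus all the elements of $\cS'$ of the form
$Z_K-l$ with $l\in L_{\geq0}$. Hence $\{Z_j\}_j$ is the elliptic sequence of \cite{NNIII}, with
pre--term $C_{-1}$; our $Z_j$ and $D_j$ are denoted there by $Z_{B_j}$ and $C'_j$. If $Z_K\in L$,
then $D_0=Z_K$ and this is the sequence of Laufer and Yau \cite{Yau}.

From $\chi(D_j+E_w)\geq0$ we get
\begin{equation}\label{eq:one}
(E_w,D_j)\leq 1\qquad\text{for every } E_w\not\subset B_j.
\end{equation}
So if such an $E_w$ meets $D_j$, it does so transversally, at one smooth point of $D_j$. Note that
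no smooth point of $D_j=Z_j+D_{j+1}$ lies on $B_{j+1}$.

\begin{lemma}\label{lem:shift} {\rm (Cf. \cite{OkumaEll}, \cite[\S 4]{Okuma18}.)}
For $0\leq j\leq k\leq m$ one has $\cO_{D_k}(D_j-D_k)\simeq\cO_{D_k}((k-j)Z_0)$. Equivalently,
$\omega_{D_j}|_{D_k}\simeq\omega_{D_k}((k-j)Z_0)$.
\end{lemma}

\begin{proof}
It is enough to show that $Z_0-Z_t$ is disjoint from $B_{t+1}$ for every $t<m$. This cycle is
effective, since fundamental cycles increase with the support, and $Z_0-Z_t\perp B_{t+1}$. If it
meets $B_{t+1}$, then its part supported on $B_{t+1}$ is nonzero and has non--positive degrees
there. Hence $Z_0\geq Z_t+Z_{t+1}\geq Z_t+C$.

Laufer's algorithm \cite{Laufer72} leads from $Z_t$ to $Z_0$ by steps $Y\mapsto Y+E_v$ with
$(Y,E_v)>0$, along which $\chi$ does not increase. Take the first step with $Y+E_v\geq Z_t+C$. Then
$E_v\subset|C|$, and the effective cycle $Y+E_v-Z_t-C$ does not contain $E_v$. So
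$(Y,E_v)\geq(Z_t+C-E_v,E_v)=-(K+E_v,E_v)=2$. This gives $\chi(Y+E_v)<\chi(Y)\leq\chi(Z_t)=0$, a
contradiction.
\end{proof}

\section{Nef line bundles. Cohomology and base points}\label{s:lb}

\subsection{The first cohomology}

\begin{theorem}\label{th:count} {\bf (Counting formula)}
If $\cL\in\pic(\tX)$ is nef, then
\[
h^1(\tX,\cL)=\#\{\,0\leq j\leq m\ :\ \cL|_{D_j}\simeq\omega_{D_j}\}.
\]
For a cycle $Z>0$, $h^1(\cL|_Z)$ is the number of those among these $j$ for which $D_j\leq Z$.
\end{theorem}

\begin{proof}
By (P2) it is enough to treat $Z$. The space $H^1(\cL|_Z)^*=\Hom(\cL|_Z,\omega_Z)$ contains the
decreasing chain of subspaces $H_j:=\Hom(\cL|_{D_j},\omega_{D_j})$, $D_j\leq Z$, which ends with
$H_{m+1}=0$.

Apply Lemma \ref{lem:pole} with $\cI=\cO_{\tX}$ to a nonzero element $\eta$. Since $\chi(D)\geq0$
and $(\cL,D)\geq0$, both vanish and $\eta_D$ is an isomorphism. Hence $D$ is canonical. So the $H_j$
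exhaust the space, and $H_j\setminus H_{j+1}$ is the set of isomorphisms
$\cL|_{D_j}\to\omega_{D_j}$. The elements of $H_{j+1}$ vanish along $Z_j$, so $H_{j+1}$ is the kernel
of the evaluation of $H_j$ at a point of $B_j$. Thus $\dim H_j/H_{j+1}$ is $1$ if an isomorphism
exists, and $0$ otherwise.
\end{proof}

Put $g_j:=h^1(\cO_{D_j})$, with $g_{m+1}=0$. By the theorem, $g_j$ counts the $k\in\{j,\dots,m\}$
with $\omega_{D_k}$ trivial, and $p_g=g_0$. Since $h^1(\cO_C)=h^0(\cO_C)>0$, the sheaf $\omega_{D_m}$
is trivial. Let $\alpha$ be the least index with $\omega_{D_\alpha}$ trivial. For $1\leq j\leq m+1$,
\begin{equation}\label{eq:up}
\omega_{D_{j-1}}|_{D_j}\ \text{is trivial}\ \Rightarrow\ \omega_{D_{j-1}}\ \text{is trivial}.
\end{equation}
Indeed, if $\omega_{D_{j-1}}$ is not trivial then $g_{j-1}=g_j$, and by (P1) it remains nontrivial on
$D_j$. We can now recover what we need of the theorems of N\'emethi and Okuma.

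\begin{corollary}\label{cor:pg} {\rm (Cf. \cite{weakly,OkumaEll}.)}
The sheaf $\omega_{D_j}$ is trivial for all $\alpha\leq j\leq m$. Hence
\[
g_j=m+1-\max\{j,\alpha\}.
\]
The bundle $\cO_{D_j}(Z_0)$ is trivial for $j>\alpha$. If $\alpha>0$, then
$\cN:=\cO_{D_\alpha}(Z_0)$ is a nontrivial element of $\pic^0(D_\alpha)$.
\end{corollary}

\begin{proof}
Suppose that $k>\alpha$ and $\omega_{D_k}$ is trivial. By Lemma \ref{lem:shift},
$\cO_{D_k}((k-\alpha)Z_0)$ is trivial, hence so is $\cO_{D_k}(Z_0)$ by (P1). The same lemma and
(\ref{eq:up}) show that $\omega_{D_{k-1}}$ is trivial. Now descend from $k=m$. Finally,
$\cN\simeq\omega_{D_{\alpha-1}}|_{D_\alpha}$ is nontrivial by (\ref{eq:up}).
\end{proof}

\begin{remark}
Let $(X_j,o_j)$ be the germ obtained by contracting $B_j$. Theorem \ref{th:count}, for large cycles
on $B_j$, gives $p_g(X_j,o_j)=g_j$. By (P1), $\cO(K+D_j)$ is then trivial near $B_j$ if and only if
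it is trivial on $D_j$. So $(X_j,o_j)$ is Gorenstein if and only if $j\geq\alpha$, and $\alpha$ is
the invariant of the same name in \cite{NNIII}.
\end{remark}

\subsection{Base points}

\begin{proposition}\label{prop:bp}
Let $\tX$ be any good resolution of an elliptic singularity with rational homology sphere link.
Suppose that $\cL$ satisfies (\ref{eq:T}) and that $p\in E$ is a base point of $\cL$. Then $p$ is a
smooth point of a cycle $D>0$ with $(\cL,D)=1$ and $\cL|_D\simeq\omega_D(p)$.
\end{proposition}

\begin{proof}
By (P2), $p$ is a base point of $\cL|_Z$ for some $Z\geq E$. By (\ref{eq:bp}), some
$\eta:\fm_p\cL|_Z\to\omega_Z$ does not extend to $\cL|_Z$. The map $\eta_D$ of Lemma \ref{lem:pole}
then does not extend to $\cL|_D$. So $p\in|D|$, and $p$ is a base point of $\cL|_D$. In particular
$\cL|_D$ is not trivial, and (\ref{eq:T}) gives $(\cL,D)\geq1$.

The cokernel of $\eta_D$ has length $1-2\chi(D)-(\cL,D)$, and $\chi(D)\geq0$. Hence $(\cL,D)=1$ and
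$\fm_p\cL|_D\simeq\omega_D$. So the maximal ideal of $\cO_{D,p}$ is principal, that is, $D$ is smooth
at $p$, and $\cL|_D\simeq\omega_D(p)$.
\end{proof}

\section{The image of the Abel map}\label{s:abel}

\subsection{The affine space $T(l')$}
For $l'\in-\cS'$ let $i=i(l')\in\{0,\dots,m+1\}$ be the least index with $(l',D_i)=0$. Set
\[
T(l'):=\{\cL\in\pic^{l'}(\tX)\ :\ \cL|_{D_i}\ \text{is trivial}\}.
\]
By (P1) this is an affine subspace of dimension $p_g-g_i=\max\{0,i-\alpha\}$. It is parallel to
$V_i:=\ker(H^1(\cO_{\tX})\to H^1(\cO_{D_i}))$, and $0=V_\alpha\subset\cdots\subset V_{m+1}$ is a
complete flag of $H^1(\cO_{\tX})$.

If $Y\geq D_i$ and $(l',Y)=0$, then $h^1(\cO_Y)=g_i$ by Theorem \ref{th:count}. So $g_i$ is the total
geometric genus of the germs obtained by contracting all $E_v$ with $(l',E_v)=0$. Moreover, by (P1),
{\it $T(l')$ is the set of all $\cL\in\pic^{l'}(\tX)$ that satisfy (\ref{eq:T})}. In particular
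$\im(c^{l'})\subset T(l')$.

\begin{theorem}\label{th:abel}
Let $l'\in-\cS'$ and $i=i(l')$.

(1) If $\cL\in T(l')$, then $h^1(\cL^{\otimes n})=g_i=p_g-\dim T(l')$ for all $n\geq1$.

(2) A bundle $\cL\in T(l')$ lies outside $\im(c^{l'})$ if and only if $i>\alpha$ and
\[
\cL|_{D_{i-1}}\simeq\cO_{D_{i-1}}(E_w)\quad\text{for some $E_w\not\subset B_{i-1}$ with $(l',E_w)=0$.}
\]

(3) The set $\im(c^{l'})$ is the complement in $T(l')$ of finitely many parallel hyperplanes,
possibly none. In particular $\overline{\im(c^{l'})}=T(l')$.

(4) For $Z\gg0$ every nonempty fibre of $c^{l'}$ has dimension $(l',Z)-\dim T(l')$.
\end{theorem}

\begin{proof}
{\it (1)} The restriction of $\cL^{\otimes n}$ to $D_j$ has positive degree for $j<i$ and is trivial
for $j\geq i$. Apply Theorem \ref{th:count}.

{\it (2)} Assume the stated condition. Since $(l',D_{i-1})>0$, (\ref{eq:one}) shows that $E_w$ cuts
out one smooth point $q$ of $D_{i-1}$. As $i>\alpha$, we have
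$\cL|_{D_{i-1}}\simeq\omega_{D_{i-1}}(q)$. By (\ref{eq:res}) all sections of $\cL$ vanish at $q$.
They vanish along $E_w$ too, because $(l',E_w)=0$.

Conversely, assume that $\cL\in T(l')$ has a fixed component. Take a base point $p\in E$ and a cycle
$D$ as in Proposition \ref{prop:bp}. Let $E_u$ be the component of $D$ through $p$; it has
multiplicity one. If $(l',E_u)=1$, then $\omega_D\simeq\cL|_D(-p)$ is numerically trivial, so $D$ is
canonical. If $(l',E_u)=0$, then $(K+D,E_u)=-1$, that is, $(D-E_u,E_u)=1$. In this case $E_u$ cuts
out one smooth point $p'$ of $D':=D-E_u$, and $\cL|_{D'}\simeq\omega_D|_{D'}=\omega_{D'}(p')$. So we
may replace $(D,p)$ by $(D',p')$ and repeat.

We end with a smooth point $q$ of some $D_j$ such that $(l',D_j)=1$ and
$\cL|_{D_j}\simeq\omega_{D_j}(q)$. Since $(l',Z_t)\geq1$ for all $t<i$, we have $j=i-1$. As
$q\notin B_i$, the bundle $\omega_{D_{i-1}}|_{D_i}\simeq\cL|_{D_i}$ is trivial. By (\ref{eq:up}),
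$i>\alpha$ and $\cL|_{D_{i-1}}\simeq\cO_{D_{i-1}}(q)$.

By (\ref{eq:res}), $q$ is the unique base point of $\cL|_{D_{i-1}}$, so it does not depend on the
initial point $p$. Start with $p\neq q$. Then at least one component is removed, and the last one
removed is the required $E_w$.

{\it (3)} If $i>\alpha$ then $g_{i-1}=g_i+1$, so restriction to $D_{i-1}$ maps $T(l')$ onto an affine
line. By {\it (2)}, $T(l')\setminus\im(c^{l'})$ is the preimage of a finite set. If $i\leq\alpha$, it
is empty.

{\it (4)} The fibre over $\cL$ is the quotient of a nonempty open subset of $H^0(\cL|_Z)$ by the free
action of $H^0(\cO_Z^*)$. Its dimension is $h^0(\cL|_Z)-h^0(\cO_Z)=(l',Z)+g_i-p_g$.
\end{proof}

\section{The stratification of $\pic^{l'}$ by $h^1$}\label{s:W}

\subsection{The flag and the wandering points}
Fix $l'\in-\cS'$, and put $i:=i(l')$ and $a:=\max\{i,\alpha\}$, so that $g_i=m+1-a$. For
$i\leq j\leq m+1$ define
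\[
A_j:=\{\cL\in\pic^{l'}(\tX)\ :\ \cL|_{D_j}\simeq\omega_{D_j}\}.
\]
By (P1) this is an affine subspace of codimension $g_j$.

\begin{theorem}\label{th:W} {\bf (The $h^1$--stratification)}

(a) For $j\geq a$, $A_j$ consists of the bundles that are trivial on $D_j$. Thus
\[
T(l')=A_a\subset A_{a+1}\subset\cdots\subset A_{m+1}=\pic^{l'}(\tX),
\]
and each term is a hyperplane in the next.

(b) If $i<\alpha$, then $A_i,\dots,A_\alpha$ are distinct points of the line $A_{\alpha+1}$. The point
$A_j$ is determined by $\cL|_{D_\alpha}\simeq\cN^{\otimes(\alpha-j)}$.

(c) One has $W_{l',k}=\overline{W_{l',k}}\setminus\overline{W_{l',k+1}}$, and
\[
\overline{W_{l',k}}=\{\cL:h^1(\cL)\geq k\}=
\begin{cases}
A_{m+1-k}&\text{if } 0\leq k<g_i,\\
A_i\cup\cdots\cup A_a&\text{if } k=g_i,\\
\emptyset&\text{if } k>g_i.
\end{cases}
\]
\end{theorem}

\begin{proof}
Part {\it (a)} follows from Corollary \ref{cor:pg}. For $i\leq j\leq\alpha$ we have
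$g_j=g_\alpha=p_g$. So $A_j$ is a point, and by (P1) its defining condition can be tested on
$D_\alpha$. There $\omega_{D_j}$ restricts to $\cN^{\otimes(\alpha-j)}$, by Lemma \ref{lem:shift}.
The bundle $\cN$ has infinite order and is trivial on $D_{\alpha+1}$. This proves {\it (b)}.

By Theorem \ref{th:count}, $h^1(\cL)$ is the number of the sets $A_i,\dots,A_m$ that contain $\cL$.
With {\it (a)} and {\it (b)} this gives the listed sets $\{h^1\geq k\}$. Each is closed, and nowhere
dense in the preceding one. The rest of {\it (c)} follows.
\end{proof}

\section{The stratification of $\pic^{l'}$ by the fixed components}\label{s:F}

\subsection{The general case}
Fix $l'\in-\cS'$. Let $F(l)$ be the set of $\cL\in\pic^{l'}(\tX)$ whose cycle of fixed components is
$l$. This means that $H^0(\cL(-l))=H^0(\cL)$ and that $\cL(-l)$ has no fixed components. So $F(l)$ is
empty unless $l$ belongs to $\Lambda:=\{l\in L_{\geq0}: l'-l\in-\cS'\}$. For $l\in\Lambda$ put
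\[
U_l:=\{\cL:\cL(-l)\in\im(c^{l'-l})\},\qquad T_l:=\{\cL:\cL(-l)\in T(l'-l)\},
\]
\[
k(l):=g_{i(l'-l)}-\chi(l)-(l',l).
\]
By Theorem \ref{th:abel}, $U_l$ is Zariski open and dense in the affine space $T_l$. Call
$l\in\Lambda$ {\it admissible} if $T_l\not\subset\{h^1>k(l)\}$.

\begin{theorem}\label{th:F} {\bf (The fixed component stratification)}

(a) For $l\in\Lambda$ one has $F(l)=U_l\cap W_{l',k(l)}$. This set is nonempty if and only if $l$ is
admissible, and then it is Zariski open and dense in $T_l$.

(b) There are finitely many admissible cycles. The irreducible components of $\overline{W_{l',k}}$
are the maximal ones among the spaces $T_l$ with $l$ admissible and $k(l)=k$.

(c) A cycle $l\in\Lambda$ is admissible if and only if $T_l$ is contained in no $T_{\bar l}$ with
$\bar l$ admissible and $k(\bar l)>k(l)$.
\end{theorem}

Part {\it (c)} is the recursion that defines the index sets $\mathfrak I_{l',k}$ of
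\cite[\S 7]{NNIII}.

\begin{proof}
The sequence $0\to\cL(-l)\to\cL\to\cL|_l\to0$ and Theorem \ref{th:abel}{\it (1)} give
\begin{equation}\label{eq:k}
h^1(\cL)=k(l)+\dim H^0(\cL)/H^0(\cL(-l))\qquad(\cL\in T_l).
\end{equation}
Hence $F(l)=U_l\cap W_{l',k(l)}$, and $T_l\cap W_{l',k(l)}=T_l\setminus\{h^1>k(l)\}$. The last set is
Zariski open in $T_l$ by Theorem \ref{th:W}. This proves {\it (a)}.

An admissible $l$ has $k(l)\geq0$, so $\chi(l)+(l',l)\leq p_g$. By definiteness there are finitely
many such $l$. The stratum $W_{l',k}$ is the union of the $F(l)$ with $k(l)=k$, and taking closures
gives {\it (b)}. In the same way, the closed set $\{h^1>k\}$ is the finite union of the $T_{\bar l}$
with $\bar l$ admissible and $k(\bar l)>k$. As $T_l$ is irreducible, {\it (c)} follows.
\end{proof}

\subsection{The case $Z_K\in L$ and $l'=0$}
Here the two stratifications can be matched term by term. We have $i=0$, $a=\alpha$ and
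$C_{j-1}=D_0-D_j\in\Lambda$ for $0\leq j\leq m+1$.

\begin{theorem}\label{th:zero}
(a) $T_{C_{j-1}}=A_{\alpha-j}$ for $j\leq\alpha$, and $T_{C_{j-1}}=A_j$ for $j>\alpha$.

(b) Let $l$ be the cycle of fixed components of $\cL\in\pic^0(\tX)$. Then $\min\{l,Z_K\}$ is one of
the cycles $C_{j-1}$. It equals $C_{j-1}$ if and only if $\cL\in T_{C_{j-1}}\cap W_{0,g_j}$. This set
is the point $A_{\alpha-j}$ for $j\leq\alpha$, and the whole stratum $W_{0,g_j}$ for $j>\alpha$.
\end{theorem}

\begin{proof}
{\it (a)} The class $-C_{j-1}$ is that of $K+D_j$. Thus $C_{j-1}\perp B_j$, while
$(-C_{j-1},Z_{j-1})=-Z_{j-1}^2>0$ if $j>0$. So $i(-C_{j-1})=j$. By Lemma \ref{lem:shift},
$T_{C_{j-1}}$ is defined by $\cL|_{D_j}\simeq\cO_{D_j}(jZ_0)$. For $j>\alpha$ the right side is
trivial. For $j\leq\alpha$ the condition can be tested on $D_\alpha$. Now use Theorem
\ref{th:W}{\it (a)--(b)}.

{\it (b)} The last sentence follows from {\it (a)} and Theorem \ref{th:W}. It shows that the sets
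$T_{C_{j-1}}\cap W_{0,g_j}$ are pairwise disjoint. The cycles $l$ and $Z_K$ lie in $\cS'$, hence so
does their minimum, which is therefore some $C_{j-1}$. It remains to show that
$\cL\in T_{C_{j-1}}\cap W_{0,g_j}$ for this $j$.

The effective cycle $l-C_{j-1}$ has no component in $B_j=|Z_K-C_{j-1}|$, and has non--positive degree
on each component of $B_j$. So it is disjoint from $B_j$. Thus $\cL(-C_{j-1})|_{D_j}=\cL(-l)|_{D_j}$,
which is trivial by (\ref{eq:T}). Hence $\cL\in T_{C_{j-1}}$. Since $l\geq C_{j-1}$ and
$\chi(C_{j-1})=0$, formula (\ref{eq:k}) gives $h^1(\cL)=k(C_{j-1})=g_j$.
\end{proof}

\section{The end curve conditions}\label{s:wecc}

\subsection{WECC implies ECC}

\begin{theorem}\label{th:ecc}
Let $\tX$ be any good resolution of an elliptic singularity with rational homology sphere link, and
let $v$ be an end vertex. If $\cL\in\pic^{-E_v^*}(\tX)$ satisfies (\ref{eq:T}), for instance if a
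positive power of $\cL$ has no fixed components, then $\cL$ has no fixed components. In particular,
WECC and ECC are equivalent.
\end{theorem}

\begin{proof}
The graph is not rational, so it has more than one vertex. Let $w$ be the neighbour of $v$, and let
$p:=E_v\cap E_w$. Suppose that $p$ is a base point of $\cL$, and take $D$ from Proposition
\ref{prop:bp}. The equality $(\cL,D)=1$ says that $E_v$ has multiplicity one in $D$. Since $D$ is
smooth at $p$, it does not contain $E_w$. So $E_v$ is a connected component of $D$, and $\omega_D(p)$
has degree $-1$ on it. But $\cL$ has degree $1$ on $E_v$, a contradiction.

Hence some section $s$ of $\cL$ is nonzero at $p$. On each component other than $E_v$ the degree of
$\cL$ is zero, so there $s$ vanishes either everywhere or nowhere. These components form a connected
curve through $p$. Therefore $s$ vanishes identically on no component of $E$.
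\end{proof}

\subsection{Analytic characterizations}
We return to the minimal resolution.

\begin{proposition}\label{prop:char}
The following are equivalent:

(a) $\tX$ satisfies WECC, or equivalently ECC;

(b) $\cO_{D_j}(l)$ is trivial whenever $0\leq j\leq m$, $l\in L$ and $l\perp B_j$;

(c) $\cO_{\tX}(l')\in\overline{\im(c^{l'})}$ for every $l'\in-\cS'$.
\end{proposition}

\begin{proof}
Since $\overline{\im(c^{l'})}=T(l')$, {\it (b)$\Rightarrow$(c)} follows from torsion freeness, and
{\it (c)$\Rightarrow$(a)} from Theorem \ref{th:ecc}.

Assume {\it (a)} and fix $j$. Consider the rational cycles $x$ such that $\cO_{D_j}(nx)$ is trivial for
some $n>0$ with $nx\in L$. They form a $\Q$--vector space $R$. It contains the cycles disjoint from
$B_j$ and, by (\ref{eq:T}), the $E_u^*$ for all end vertices $u$ outside $B_j$. For {\it (b)} it is
enough to show that $E_w^*\in R$ for every $E_w\not\subset B_j$.

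Let $\Gamma'$ be the connected component of $\Gamma\setminus B_j$ that contains $w$. Let $w_0$ be its
unique vertex adjacent to $B_j$, and let $u\in\Gamma'$ be an end vertex of $\Gamma$. Choose $r\in\Q$
so that $x:=E_w^*-rE_u^*$ has coefficient zero at $w_0$. Then the part of $x$ supported outside
$\Gamma'$ is orthogonal to every $E_v$ with $v\notin\Gamma'$, so it is zero. Thus $x$ is disjoint
from $B_j$, and $E_w^*=x+rE_u^*\in R$.
\end{proof}

\subsection{The topological characterization}
Put $B_{-1}:=E$. By (\ref{eq:one}), a component not contained in $B_j$ does not meet $B_{j+1}$. So
every edge of $\Gamma$ that leaves $B_j$ goes from $B_j\setminus B_{j+1}$ to $B_{j-1}\setminus B_j$.
The condition below is therefore the extension criterion of \cite{NNIII}.

\begin{theorem}\label{th:ext} {\bf (Extension criterion)}
The graph $\Gamma$ supports an analytic structure with WECC if and only if, for each $0\leq j\leq m$,
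every vertex of $B_j$ has at most one neighbour outside $B_j$.
\end{theorem}

\begin{proof}
Assume WECC. Then $\alpha=0$, since otherwise Proposition \ref{prop:char}{\it (b)} would make $\cN$
trivial. So every $\omega_{D_j}$ is trivial. Suppose that $E_w,E_{w'}\not\subset B_j$ meet the same
component of $B_j$ at points $q\neq q'$. By (\ref{eq:one}) these are smooth points of $D_j$, and
$E_w-E_{w'}\perp B_j$. Hence $\omega_{D_j}(q)\simeq\cO_{D_j}(q')$. This bundle has a section that is
nonzero at $q$, contrary to (\ref{eq:res}).

Conversely, assume the condition on $\Gamma$. For $j=m,\dots,-1$ we construct a resolution $\tX_j$
with graph $B_j$ that satisfies Proposition \ref{prop:char}{\it (b)}. Its canonical cycles are the
$D_k$ supported on $B_j$. Any $\tX_m$ will do, since on it $l\perp B_m$ forces $l=0$.

Given $\tX_j$ with $j\geq0$, consider an edge $(v,w)$ that leaves $B_j$. Form $E_v^*$ in the lattice of
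$B_j$. By Proposition \ref{prop:char}, $\cO_{\tX_j}(-E_v^*)\in T(-E_v^*)$. Apply Theorem
\ref{th:abel}{\it (2)} on $\tX_j$. As $v\notin B_{j+1}$, the curve called $B_{i-1}$ there is the whole
exceptional curve, so no bundle is excluded. After shrinking $\tX_j$ we get
$\cO_{\tX_j}(-E_v^*)\simeq\cO_{\tX_j}(\Delta_w)$, where $\Delta_w$ is a smooth disc transversal to
$E_v$ and disjoint from the other components. Distinct edges have distinct $v$, so these discs may be
assumed disjoint.

Now attach the disc bundles of the vertices of $B_{j-1}\setminus B_j$ by analytic plumbing, in such a
way that each such $E_w$ cuts out $\Delta_w$ near $B_j$. By Grauert's criterion \cite{Grauert} the
result is a resolution $\tX_{j-1}$ of a normal singularity. Near $B_j$, each $\cO_{\tX_{j-1}}(E_u)$
restricts to $\cO_{\tX_j}(E_u)$, to some $\cO_{\tX_j}(-E_v^*)$, or to $\cO_{\tX_j}$. So
$\cO_{\tX_{j-1}}(l)$ restricts to a natural line bundle of $\tX_j$ for every cycle $l$. If
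$l\perp B_k$ with $k\geq j$, this bundle is trivial on $D_k$, by induction and torsion freeness. If
$l\perp B_{j-1}$, then $l=0$. This completes the induction.
\end{proof}

\begin{remark}
By the End Curve Theorem \cite{NWEC}, ECC characterizes the splice quotients. A graph supports a
splice quotient exactly when it satisfies the semigroup and congruence conditions, or equivalently
the monomial condition \cite{NWsq,Ok}. Quoting these facts, as \cite{NNIII} does, one can restate
Theorems \ref{th:ecc} and \ref{th:ext} as follows. An elliptic germ with WECC is a splice quotient,
and for elliptic graphs these combinatorial conditions are equivalent to the extension criterion.
\end{remark}

\end{document}
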